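\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\COR}{COR}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\sxc}{xc_{sdp}}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Cliques in disk graphs: Superpolynomial lower bounds\\ for linear and semidefinite formulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
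A \emph{disk graph} is the intersection graph of a finite family of disks in the plane. Keil and Mondal [SoCG 2025] showed that if $n$ disks have only $k$ distinct radii, then all cliques are covered by $n^{\Oh(k)}$ co-bipartite induced subgraphs. This gives an $n^{\Oh(k)}$-time algorithm for \textsc{Maximum Weight Clique} and a linear program of size $n^{\Oh(k)}$ for the convex hull of the cliques.

We prove, with no complexity assumption, that size $n^{\Omega(k)}$ is necessary, even for semidefinite programs. Hence clique polytopes of disk graphs have no linear or semidefinite extended formulations of polynomial size. The construction also shows that the algorithm's exponent is optimal up to a constant factor under the Exponential-Time Hypothesis. Analogous results hold for unit balls in $\mathbb{R}^3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \textsc{Maximum Weight Clique} problem we are given a graph with nonnegative vertex weights, and we look for a heaviest set of pairwise adjacent vertices. Equivalently, we maximize a linear function over the \emph{clique polytope} $\CL(G)$, the convex hull of the characteristic vectors of the cliques of $G$. The problem is NP-hard. In many tractable graph classes, however, this polytope has a \emph{compact formulation}: it is a projection of the feasible set of a linear or semidefinite program of polynomial size. Perfect graphs are the best-known example.

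Among geometric classes, disk graphs have received particular attention. In 1990, Clark, Colbourn, and Johnson~\cite{CCJ} gave a polynomial-time algorithm for finding a maximum clique when all disks have the same radius. The case of arbitrary radii became a long-standing question in computational geometry. Amb\"uhl and Wagner~\cite{AW} obtained a $2$-approximation in 2005. Much later, Bonamy et al.~\cite{B+} gave an efficient polynomial-time approximation scheme and a subexponential-time algorithm, both for disk graphs and for intersection graphs of unit balls in $\mathbb{R}^3$. Their key observation is that the complement of such a graph has no two disjoint odd cycles without an edge between them.

In 2025, Keil and Mondal~\cite{KM} solved the problem in polynomial time for every fixed number of radii. Their algorithm rests on the following fact.

\begin{theorem}[\cite{KM}]\label{thm:km}
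Given $n$ disks with $k$ distinct radii, one can list in time $n^{2k+\Oh(1)}$ at most $(n^2+1)^k$ co-bipartite induced subgraphs of their intersection graph so that every clique lies in one of them.
\end{theorem}

The idea is to guess, for each radius, the leftmost and the rightmost center in the clique. Keep only the disks that meet all guessed disks and whose centers lie vertically above or below the guessed segment for their radius. Those above form a clique, and so do those below. The same argument applies to unit balls centered on $k$ parallel planes.

The clique polytope of a co-bipartite graph is defined by $\Oh(n^2)$ inequalities. By Balas' theorem on unions of polytopes~\cite{Balas}, Theorem~\ref{thm:km} therefore gives a linear formulation of size $n^{2k+\Oh(1)}$. Odd cycles also point towards compact formulations: Conforti, Fiorini, Huynh, and Weltge~\cite{CFHW} found one of size $\Oh(n^2)$ whenever the complement has no two vertex-disjoint odd cycles. It is thus natural to ask whether all disk graphs have compact formulations. Constructing them efficiently would put \textsc{Maximum Weight Clique} in disk graphs in polynomial time.

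\textbf{Our Contribution} We answer this question in the negative. In fact, the exponent given by Theorem~\ref{thm:km} is optimal up to a constant factor, even for semidefinite programs and nearly equal radii. Below, $\xc$ and $\sxc$ denote the minimum size of a linear and of a semidefinite formulation; see Section~\ref{sec:prelim}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\delta>0$.
\begin{itemize}
\item For every fixed $k\geq 44$ and all sufficiently large $n$, there are $n$ disks with at most $k$ distinct radii, all in $[1,1+\delta]$, whose intersection graph $G$ satisfies
$\xc(\CL(G))\geq\sxc(\CL(G))\geq n^{k/600}$.
\item For all sufficiently large $n$, there are $n$ disks with radii in $[1,1+\delta]$ whose intersection graph $G$ satisfies
$\xc(\CL(G))\geq n^{\Omega(\log n/\log\log n)}$.
\end{itemize}
The same holds for unit balls in $\mathbb{R}^3$, with $k$ radii replaced by centers on $k$ parallel planes.
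\end{restatable}

As $k$ is arbitrary, no polynomial bounds the size of semidefinite formulations for disk graphs. It also follows that the theorem of~\cite{CFHW} fails if we only forbid pairs of odd cycles that are disjoint and non-adjacent. Our construction is explicit, so it bounds the running time of algorithms as well.

\begin{theorem}\label{thm:alg}
\textsc{Maximum Weight Clique} in disk graphs, with the disks given and the weights written in binary, is W[1]-hard parameterized by the number $k$ of distinct radii. Under the Exponential-Time Hypothesis, it cannot be solved in time $f(k)\,n^{o(k)}$ for any computable $f$, where $n$ is the input size. The same holds for unit balls centered on $k$ parallel planes.
\end{theorem}

We construct a face of a clique polytope that encodes $\Theta(k)$ independent integers and records the joint value of every two of them. The bounds then follow from results of Kaibel and Weltge~\cite{KW} and of Lee, Raghavendra, and Steurer~\cite{LRS}, in the line of work started by Yannakakis~\cite{Yan} and Fiorini et al.~\cite{FMPTW}. We use two standard ideas from discrete optimization. One is to encode supermodular functions by threshold variables~\cite{Ish,SF}. The other is to keep a variable together with its negation, as in roof duality~\cite{HHS}. The main new step is a way to let values cross each other on a M\"obius band using only supermodular terms.

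Our results do not decide the complexity of the \emph{unweighted} problem, because the weights that define the face are not bounded by any fixed polynomial in $n$. Nor do they show that the weighted problem is NP-hard.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
Disks and balls are closed. For an integer $d\geq1$, let $I_d=\{-d,\dots,d\}$. For a tuple $X$ of integers, $\Sigma X$ is the sum of its entries and $X^\dagger$ is obtained by reversing $X$ and negating every entry.

\paragraph*{Supermodular functions.}
A function $f\colon I_d\times I_{d'}\to\mathbb{Z}$ is \emph{supermodular} if $f(x,y)-f(x-1,y)$ is nondecreasing in $y$ for every $x>-d$. This condition is symmetric in the two arguments. For an integer $M\geq0$, examples are $Mxy$ and $-M|x-g(y)|$, where $g$ is any nondecreasing integer function.

For an arbitrary $f\colon I_d\times I_{d'}\to\mathbb{R}$, let
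\[
\Delta f(s,t)=f(s,t)-f(s-1,t)-f(s,t-1)+f(s-1,t-1),
\]
where $f$ is taken to be $0$ outside its domain. Then
\begin{equation}\label{eq:delta}
f(x,y)=\sum_{s=-d}^{x}\ \sum_{t=-d'}^{y}\Delta f(s,t).
\end{equation}
Supermodularity means that $\Delta f(s,t)\geq0$ whenever $s>-d$ and $t>-d'$.

\paragraph*{Extended formulations.}
For a polytope $P$, let $\xc(P)$ be the least $r$ such that $P$ is an affine image of the intersection of $\mathbb{R}^r_{\geq0}$ with an affine subspace. Replacing $\mathbb{R}^r_{\geq0}$ by the cone of positive semidefinite $r\times r$ matrices defines $\sxc(P)$. We have $\sxc(P)\leq\xc(P)$, and neither quantity increases when we pass to a face or to an affine image.

The \emph{psd rank} of a nonnegative matrix is the least $r$ for which its entries can be written as $\operatorname{tr}(A_iB_j)$ with positive semidefinite $r\times r$ matrices $A_i,B_j$. If affine functions $g_i$ are nonnegative on $P$ and points $x_j$ lie in $P$, then the matrix $(g_i(x_j))$ has psd rank at most $\sxc(P)+1$~\cite{FMPTW,GPT}.

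We need two known lower bounds. Let $\COR(N)$ be the convex hull of $\{xx^{\mathsf T}:x\in\{0,1\}^N\}$.

\begin{theorem}[Kaibel, Weltge~\cite{KW}]\label{thm:kw}
For every $N\geq1$, we have $\xc(\COR(N))\geq1.5^N$.
\end{theorem}

The second is the pattern matrix theorem of~\cite{LRS}, applied to Grigoriev's knapsack polynomial~\cite{Gri}. In $\ell$ variables, for odd $\ell$, this polynomial has sum-of-squares degree at least $\ell+1$.

\begin{theorem}[Lee, Raghavendra, Steurer~\cite{LRS}]\label{thm:lrs}
For every odd $\ell\geq3$ there is $c_\ell>0$ with the following property. Let $U$ be a set of size $N\geq2\ell$. The matrix with rows indexed by all $X\subseteq U$, columns indexed by all $\ell$-element $A\subseteq U$, and entries $(|X\cap A|-\ell/2)^2-1/4$ has psd rank at least $c_\ell(N/\log N)^{(\ell-1)/4}$.
\end{theorem}

\section{The result}

For convenience, we repeat the statement to be proved.
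\mainthm*

\subsection{Overview of the Proof}

We place the centers near the vertices of a regular polygon with an odd number of sides, and make the radii close to half its diameter. Two disks can then be disjoint only if they lie at the ends of a longest diagonal. Up to second order, disjointness is decided by one bilinear inequality (Lemma~\ref{lem:geometry}). This is enough to express any sum of supermodular functions of integer variables that is drawn without crossings on a M\"obius band, where values are negated at the seam (Lemmas~\ref{lem:graph} and~\ref{lem:representation}).

We want $\ell$ values to meet in all pairs, so they have to cross. A value $y$ can cross a value $b$ as the lower digit of the two-digit number $(b,y)$. Reading off the lower digit is not supermodular, but it becomes so after adding a large multiple of $by$. Thus every crossing leaves unwanted terms in the objective.

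These terms cancel if $y$ crosses $b$ and $-b$ alternately. The M\"obius band supplies both signs: a value $a$ sent along the upper border returns along the lower border as $-a$. We therefore sweep copies of $a$ and $-a$ across the band in turn, with one sweep just before and one just after each step of the computation. This makes $a$ available everywhere (Lemma~\ref{lem:eliminate}). The crossings created in this way can themselves be placed between two sweeps, so the construction can be repeated for each of the $\ell$ values. Each repetition adds only a constant to the width, and the width controls the number of radii.

\subsection{Proof of Theorem~\ref{thm:main}}

Fix an integer $m\geq1$. We first describe computations on the band as programs.

\begin{definition}[Program]
A \emph{program} with \emph{parameters} $a_1,\dots,a_\ell\in I_m$ is a sequence of \emph{gates} acting on a tuple with entries in $I_m$. The initial and final tuples have the same prescribed length, possibly zero. Each gate replaces a prescribed block of consecutive entries and earns a \emph{profit}. The gates are:
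\begin{itemize}
\item \emph{read:} $()\mapsto(a_i)$ or $()\mapsto(-a_i)$, for a prescribed index and sign, with profit $0$;
\item \emph{copy:} $(x)\mapsto(x,x)$, and \emph{delete:} $(x)\mapsto()$, both with profit $0$;
\item \emph{touch:} $(x,y)\mapsto(x,y)$, with profit $f(x,y)$ for a prescribed supermodular $f$;
\item \emph{right crossing:} $(b,y)\mapsto(y',b)$, and \emph{left crossing:} $(y,b)\mapsto(b,y')$. Here $y'\in I_m$ may be chosen freely, and the profit is
\[
2Mb(y+y')-M|y-y'|
\]
for a prescribed integer $M\geq1$, the \emph{strength} of the gate.
\end{itemize}
A \emph{run} is a choice of the parameters, the initial tuple $X$, and the values $y'$ at all crossings, such that the final tuple is $X^\dagger$. Its profit is the total profit of the gates. The \emph{value} of the program is the maximum profit of a run, and runs attaining it are \emph{optimal}. Some touch gates are \emph{marked}. The \emph{output} of a run is the list of pairs on which the marked gates act, and an \emph{optimal output} is the output of an optimal run.
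\end{definition}

Setting everything to zero always gives a run. The \emph{length} of a program is its number of gates, its \emph{width} is the maximum length of the tuple, and its \emph{magnitude} is the largest absolute value that the profit function of a gate takes.

\begin{lemma}\label{lem:eliminate}
Let $\Pi$ be a program with $\ell\geq1$ parameters, length $L\geq1$, width at most $h$, and magnitude at most $W$, where $W\geq1$ is an integer. There is a program $\Pi'$ with $\ell-1$ parameters, length at most $(5h+15)L$, width at most $h+4$, and magnitude at most $18m^2LW$ that has the same value and the same optimal outputs as $\Pi$.
\end{lemma}

\begin{proof}
Let $M=2LW+1$; all new crossings have strength $M$. The program $\Pi'$ acts on tuples $(a,X,a^*)$, where $X$ plays the role of the tuple of $\Pi$. The outer entries $a$ and $a^*$ are never changed. The definition of a run therefore forces $a^*=-a$, which we use throughout. The entry $a$ will replace the parameter $a_\ell$.

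A \emph{sweep by $a$} copies $a$, moves the copy across all of $X$ by right crossings, and deletes it. A \emph{sweep by $a^*$} does the same from the other end with left crossings. A sweep by $b\in\{a,a^*\}$ turns $X$ into an arbitrary tuple $Y$ of the same length, with profit
\begin{equation}\label{eq:sweep}
2Mb(\Sigma X+\Sigma Y)-M\|X-Y\|_1.
\end{equation}
We call $\|X-Y\|_1$ the \emph{error} of the sweep.

\begin{claim}\label{cl:block}
For every gate $g$ of $\Pi$ there is a sequence of at most $4h+13$ gates, of width at most $h+4$, that performs $g$ between some sweeps, with $a_\ell$ replaced by $a$. If it turns $(a,X,a^*)$ into $(a,X',a^*)$, its profit is
\[
(\text{profit of }g)+2Ma(\Sigma X-\Sigma X')-M\cdot(\text{total error of its sweeps}).
\]
\end{claim}

\begin{proof}
Suppose first that $g$ is not a left crossing. Write $X=(P,Q,R)$, where $Q$ is the block on which $g$ acts. We proceed as follows.
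\begin{enumerate}
\item Sweep by $a$, but leave an extra copy of $a$ just after $P$. We obtain $(a,P_1,a,Q_1,R_1,a^*)$.
\item Begin a sweep by $a^*$ and pause after crossing $R_1$. We obtain $(a,P_1,a,Q_1,a^*,R',a^*)$.
\item Apply $g$ to $Q_1$, obtaining $Q_2$. If $g$ reads $a_\ell$ or $-a_\ell$, copy the neighboring $a$ or $a^*$ instead.
\item Delete the extra copy of $a$ and finish the sweep by $a^*$ across $Q_2$ and $P_1$.
\end{enumerate}
In step 3 we also insert up to two touch gates with the function $2Mxy$. If $g$ is a delete or a right crossing, then before $g$ we touch the last entry of $Q_1$ with the neighboring $a^*$. If $g$ is a read, a copy, or a right crossing, then after $g$ we touch the neighboring $a$ with the first entry of $Q_2$. In every case, including when $g$ is a touch, the inserted gates earn exactly $2Ma(\Sigma Q_2-\Sigma Q_1)$.

Let $Y=(P_1,Q_1,R_1)$ and $Y'=(P_1,Q_2,R_1)$. The first sweep turns $X$ into $Y$, and the second turns $Y'$ into $X'$. By~\eqref{eq:sweep}, apart from the profit of $g$ and the error terms, we earn
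\[
2Ma\bigl[(\Sigma X+\Sigma Y)+(\Sigma Y'-\Sigma Y)-(\Sigma Y'+\Sigma X')\bigr]=2Ma(\Sigma X-\Sigma X').
\]
We used at most $2h$ crossings for the sweeps, three copies, three deletions, and at most three gates in step 3. At most four extra entries are present at any time.

Now let $g$ be a left crossing. Apply the mirror image of the construction above, which exchanges the roles of $a$ and $a^*$. If it turns $X_1$ into $X_2$, it earns $-2Ma(\Sigma X_1-\Sigma X_2)$ apart from the profit of $g$ and the error terms. Precede it with a sweep by $a$ from $X$ to $X_1$, and follow it with a sweep by $a^*$ from $X_2$ to $X'$. The corresponding total is
\[
2Ma\bigl[(\Sigma X+\Sigma X_1)-(\Sigma X_1-\Sigma X_2)-(\Sigma X_2+\Sigma X')\bigr]=2Ma(\Sigma X-\Sigma X').
\]
The number of gates is at most $(2h+9)+2(h+2)=4h+13$.
\end{proof}

To obtain $\Pi'$, replace every gate of $\Pi$ as in Claim~\ref{cl:block}, keeping the marks, and append one sweep by $a$. The bounds on length and width follow. Every new gate has profit at most $6Mm^2\leq18m^2LW$ in absolute value.

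Consider a run of $\Pi'$. Let $X_0$ be the initial inner tuple and $X_L$ the inner tuple before the last sweep. That sweep ends in $X_0^\dagger$. The terms with coefficient $2Ma$ telescope to
\[
2Ma(\Sigma X_0-\Sigma X_L)+2Ma(\Sigma X_L+\Sigma X_0^\dagger)=0.
\]
So the profit of the run is the total profit of the $L$ original gates minus $MJ$, where $J$ is the total error of all sweeps. The runs with $J=0$ correspond exactly to the runs of $\Pi$, with $a_\ell=a$ and with the same profit and output. They have profit at least $-LW$. A run with $J\geq1$ has profit at most $LW-M<-LW$, so it is not optimal.
\end{proof}

Next we express the crossing gates by supermodular functions.

\begin{definition}[Network]
A \emph{network} consists of \emph{layers} $0,\dots,T$, where $T\geq1$, and a set of \emph{links}, as follows.
\begin{itemize}
\item Each layer is an ordered list of variables. A variable $x$ has domain $I_{d(x)}$.
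\item Layers $0$ and $T$ have the same size $h_0$, and their variables have domain $I_m$. The $j$-th variable of layer $T$ is \emph{opposite} to the $(h_0+1-j)$-th variable of layer $0$.
\item A link $e$ joins two variables of consecutive layers and carries a supermodular function $f_e$ of them. No two links have the same pair of ends.
\item Links do not cross: if two links between the same layers join positions $j_1$ to $j_1'$ and $j_2$ to $j_2'$, then $j_1<j_2$ implies $j_1'\leq j_2'$.
\end{itemize}
An assignment of the variables is \emph{valid} if opposite variables sum to $0$. The \emph{value} of the network is the maximum of $\sum_ef_e$ over valid assignments, and valid assignments attaining it are \emph{optimal}.
\end{definition}

\begin{lemma}\label{lem:network}
Let $\Pi$ be a program without parameters, of length $L\geq1$ and width at most $h$. There is a network of the same value with $T\leq2L$, layers of size at most $h$, and $d(x)\leq2m(m+1)$ for all $x$. Each marked gate has a corresponding link with the same function, and the lists of values that optimal assignments give to the ends of these links are exactly the optimal outputs of $\Pi$.
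\end{lemma}

\begin{proof}
Let $W$ be the magnitude of $\Pi$ and let $K=4LW+1$. Create a layer for the initial tuple and for the tuple after each gate. To \emph{tie} variables $x,x'$ means to link them with the function $-K|x-x'|$. Entries outside the block of a gate are tied to their counterparts in the next layer. For a copy, tie the input to both outputs. A deletion needs no further link. For a touch with function $f$, inputs $x,y$, and outputs $x',y'$, tie $x$ to $x'$ and $y$ to $y'$, and link $x$ to $y'$ with $f$.

For a crossing of strength $M$, call the input variables $b,y$ and the corresponding output variables $b',y'$. Insert an intermediate layer in which the block is replaced by one variable $z$ with domain $I_{2m(m+1)}$. The other entries pass through this layer by ties. There is a unique expansion
\[
z=(2m+1)\hi(z)+\lo(z)\qquad\text{with }\hi(z),\lo(z)\in I_m.
\]
Link $b$ and $b'$ to $z$ with $-K|b-\hi(z)|$ and $-K|b'-\hi(z)|$. We call these links ties as well; they are supermodular because $\hi$ is nondecreasing. Link $y$ and $y'$ to $z$ with $\varphi(y,z)$ and $\varphi(y',z)$, where
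\[
\varphi(y,z)=2M\hi(z)\,y-M|y-\lo(z)|.
\]
The difference $\varphi(y,z)-\varphi(y-1,z)$ equals $2M\hi(z)+M$ if $\lo(z)\geq y$, and $2M\hi(z)-M$ otherwise. It is nondecreasing in $z$ while $\hi(z)$ stays constant, and also when $\hi(z)$ increases by one. Hence $\varphi$ is supermodular. No two links cross, so we have a network.

We have $|\varphi|\leq4Mm^2\leq W$, since the crossing has profit $4Mm^2$ at $b=y=y'=m$. Thus the links other than ties contribute at most $2LW$ in absolute value. All ties vanish on the all-zero assignment, so by the choice of $K$ they vanish on every optimal assignment.

A valid assignment on which all ties vanish is a run of $\Pi$ together with a choice of $\lo(z)$ at each crossing. The maximum of $\varphi(y,z)+\varphi(y',z)$ over $\lo(z)$, with $\hi(z)=b$, is $2Mb(y+y')-M|y-y'|$. This is the profit of the crossing, and the lemma follows.
\end{proof}

We associate a graph $H$ with a network. Its vertices are formal statements of two kinds:
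\begin{itemize}
\item $\langle x\leq t\rangle$, for every variable $x$ and every $t\in I_{d(x)}$;
\item $\langle x\geq s,\,x'\geq s'\rangle$, for every link $xx'$ and all $s\in I_{d(x)}$, $s'\in I_{d(x')}$.
\end{itemize}
The vertex $\langle x\geq s,\,x'\geq s'\rangle$ is adjacent to $\langle x\leq t\rangle$ for $t<s$, and to $\langle x'\leq t'\rangle$ for $t'<s'$. For opposite variables $x,x^*$, the vertices $\langle x\leq t\rangle$ and $\langle x^*\leq t^*\rangle$ are adjacent if $t+t^*<0$. There are no other edges. For an assignment $\xi$, let $S(\xi)$ be the set of statements that are true under $\xi$.

\begin{lemma}\label{lem:graph}
One can compute nonnegative integer weights $\wei$ on $V(H)$ and an integer $c_0$ such that:
\begin{itemize}
\item the maximum weight of an independent set is $c_0$ plus the value of the network;
\item the maximum-weight independent sets are exactly the sets obtained from $S(\xi)$, for an optimal assignment $\xi$, by removing any set of vertices of weight $0$;
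\item all vertices of a link with the function $xy$ have positive weight.
\end{itemize}
\end{lemma}

\begin{proof}
Call an assignment \emph{admissible} if opposite variables have nonnegative sum. If $\xi$ is admissible, then $S(\xi)$ is independent. Conversely, let $S$ be independent. Let $\xi(x)$ be the least $t$ with $\langle x\leq t\rangle\in S$, or $d(x)$ if there is no such $t$. Independence gives $S\subseteq S(\xi)$. It also gives $\xi(x)+\xi(x^*)\geq0$ for opposite variables whose values both come from vertices of $S$. Otherwise one of the two values is $m$, and the inequality is trivial. So $\xi$ is admissible.

Let $F=\sum_e\max|f_e|$ and $C=2F+1$. For a link $e=xx'$, put
\[
\hat f_e(s,s')=f_e(s,s')+C\bigl(s+d(x)+s'+d(x')+1\bigr),
\]
and give $\langle x\geq s,\,x'\geq s'\rangle$ the weight $\Delta\hat f_e(s,s')$. If $s>-d(x)$ and $s'>-d(x')$, this weight is $\Delta f_e(s,s')\geq0$, and it equals $1$ for the function $xy$. Otherwise it is at least $C-2F=1$. Give each vertex $\langle x\leq t\rangle$ the weight $C$ times the number of links at $x$, plus a further $C$ if $x$ lies in layer $0$ or $T$.

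Exactly $d(x)+1-\xi(x)$ of the statements $\langle x\leq t\rangle$ are true under $\xi$. Together with~\eqref{eq:delta}, this gives
\[
\wei(S(\xi))=c_0+\sum_ef_e(\xi)-C\sum_{x\text{ in layer }0\text{ or }T}\xi(x),
\]
where $c_0$ does not depend on $\xi$. For admissible $\xi$ the last sum is a nonnegative integer, and it vanishes exactly when $\xi$ is valid. Since $C>2F$, the admissible assignments that maximize $\wei(S(\xi))$ are precisely the optimal ones.
\end{proof}

We now turn to geometry. The next notion describes the graphs that we can realize.

\begin{definition}[Cyclic representation]
A \emph{cyclic representation} of a graph consists of a partition of its vertices into possibly empty \emph{columns} $V_i$, $i\in\mathbb{Z}_q$, where $q\geq3$ is odd, and of rational numbers $\rho_v,\alpha_v,\beta_v$ for each vertex $v$. Every edge must join consecutive columns, and for $u\in V_i$ and $v\in V_{i+1}$ the number
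\[
E(u,v)=\beta_u+\alpha_v-\rho_u\rho_v
\]
must be at least $1/2$ if $uv$ is an edge, and at most $-1/2$ otherwise. We call $\rho_v$ the \emph{row} of $v$.
\end{definition}

\begin{lemma}\label{lem:representation}
Let $H$ be the graph of a network with layers of size at most $h$, where $h\geq1$, and with $d(x)\leq D$ for all $x$. Then $H$ has a cyclic representation with $2T+1$ columns and at most $3h-1$ distinct rows. All its numbers are half-integers bounded by a polynomial in $h$ and $D$.
\end{lemma}

\begin{proof}
Put the vertices of the variables of layer $i$ in $V_{2i}$, and the vertices of the links between layers $i-1$ and $i$ in $V_{2i-1}$. Since links do not cross, those between two given layers can be numbered so that the positions of both ends are nondecreasing. In particular there are at most $2h-1$ of them. Let $\Lambda=4D$. The vertices of the $j$-th variable of a layer get row $\Lambda j$, and those of the $p$-th link get row $-p$.

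Each number $\alpha_v$ or $\beta_v$ is used for only one pair of consecutive columns. So it suffices to find, for each such pair separately, a suitable function $E$ that is the sum of $-\rho_u\rho_v$, a function of $u$, and a function of $v$.

Consider a layer and the links on one side of it. Let $\tau(p)$ be the position in this layer of the end of the $p$-th link. Put $n_j=|\{p:\tau(p)\leq j\}|$ and
\[
\Phi(j,p)=jp-\sum_{i=1}^{j-1}\bigl(n_i+\tfrac12\bigr).
\]
As $\tau$ is nondecreasing, $p\leq n_j$ if and only if $\tau(p)\leq j$. Hence $\Phi(j+1,p)-\Phi(j,p)=p-n_j-\frac12$ is at least $\frac12$ for $j<\tau(p)$ and at most $-\frac12$ for $j\geq\tau(p)$. It follows that $\Phi(j,p)\leq\Phi(\tau(p),p)-\frac12$ for all $j\neq\tau(p)$.

Take the vertex $\langle x\leq t\rangle$ of the $j$-th variable, and a vertex of the $p$-th link whose threshold for its end in this layer is $s$. Set
\[
E=\Lambda\bigl(\Phi(j,p)-\Phi(\tau(p),p)\bigr)+s-t-\tfrac12.
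\]
The only term depending on both vertices is $\Lambda jp=-\rho_u\rho_v$. If $j=\tau(p)$, then $E=s-t-\frac12$, as required. Otherwise $E\leq-\Lambda/2+2D-\frac12=-\frac12$, and the vertices are not adjacent.

Finally, take $u=\langle x\leq t\rangle$ for the $j$-th variable of layer $T$, and $v=\langle x'\leq t'\rangle$ for the $j'$-th variable of layer $0$. Set
\[
E=-\tfrac12\Lambda^2(j+j'-h_0-1)^2-t-t'-\tfrac12.
\]
The only term depending on both vertices is $-\Lambda^2jj'=-\rho_u\rho_v$. If $x$ and $x'$ are opposite, then $E=-t-t'-\frac12$, as required. Otherwise $E\leq-8D^2+2D-\frac12\leq-\frac12$.
\end{proof}

\begin{lemma}\label{lem:geometry}
Let $H$ have a cyclic representation with $q$ columns and at most $k$ rows, whose numbers are bounded in absolute value by an integer $B\geq q$. Let $0<\delta\leq1$ be fixed. The complement of $H$ is the intersection graph of disks with at most $k$ distinct radii, all in $[1,1+\delta]$. It is also the intersection graph of unit balls centered on at most $k$ parallel planes. Both families can be computed, with rational coordinates, in time polynomial in $B$ and the size of the representation.
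\end{lemma}

\begin{proof}
Let $\gamma=\cos\frac{\pi}{2q}$ and $\sigma=\sin\frac{\pi}{2q}\geq1/B$. Let $p_i\in\mathbb{R}^2$ be the unit vector at angle $i(q-1)\pi/q$. Since $q$ is odd, the points $p_i$, $i\in\mathbb{Z}_q$, are well defined and are the vertices of a regular $q$-gon. Consecutive ones satisfy $|p_i-p_{i+1}|=2\gamma$. Every other pair, including a point paired with itself, is at distance at most
\begin{equation}\label{eq:gap}
2\cos\tfrac{3\pi}{2q}=2\gamma-4\sin\tfrac{\pi}{q}\sin\tfrac{\pi}{2q}\leq2\gamma-8/B^2.
\end{equation}

For $v\in V_i$, define $w_v\in\mathbb{R}^2$ by
\[
(p_i-p_{i-1})\cdot w_v=\sigma^2\bigl(\alpha_v-\rho_v^2/2\bigr),\qquad
(p_i-p_{i+1})\cdot w_v=\sigma^2\bigl(\beta_v-\rho_v^2/2\bigr).
\]
The two vectors on the left have length $2\gamma$ and form the angle $\pi/q$. The smaller eigenvalue of their Gram matrix is therefore $8\gamma^2\sigma^2$. Both right-hand sides are at most $\sigma^2B^2$ in absolute value, so $w_v$ exists and $|w_v|\leq\sigma B^2/(2\gamma)\leq B^2$.

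Choose a rational $\eps$ with $\delta/(48B^5)\leq\eps\leq\delta/(24B^5)$. Represent $v\in V_i$ by the disk with center and radius
\[
c_v=(1+\eps\rho_v)\,p_i+\eps^2w_v,\qquad r_v=(1+\eps\rho_v)\,\gamma.
\]
Then $|c_v-p_i|\leq2\eps B$ and $|r_v-\gamma|\leq\eps B$. As $6\eps B<1/B^2$, inequality~\eqref{eq:gap} shows that two disks intersect whenever their columns are not consecutive.

Now let $u\in V_i$ and $v\in V_{i+1}$. From $p_i\cdot p_{i+1}=1-2\gamma^2$ we get, for all real $\lambda,\mu$,
\[
|\lambda p_i-\mu p_{i+1}|^2-\gamma^2(\lambda+\mu)^2=\sigma^2(\lambda-\mu)^2.
\]
Consequently,
\begin{align}
|c_u-c_v|^2-(r_u+r_v)^2
&=\eps^2\sigma^2(\rho_u-\rho_v)^2+2\eps^2(p_i-p_{i+1})\cdot(w_u-w_v)+\eta\notag\\
&=2\eps^2\sigma^2E(u,v)+\eta,\label{eq:second}
\end{align}
where $\eta=2\eps^3(\rho_up_i-\rho_vp_{i+1})\cdot(w_u-w_v)+\eps^4|w_u-w_v|^2$. We have
\[
|\eta|\leq8\eps^3B^3+4\eps^4B^4\leq\frac{\eps^2}{2B^2},
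\qquad\text{whereas}\qquad
|2\eps^2\sigma^2E(u,v)|\geq\frac{\eps^2}{B^2}.
\]
So the two disks are disjoint if and only if $E(u,v)>0$, that is, if and only if $uv$ is an edge of $H$.

For balls, use the center $(p_i+\eps^2w_v,\ \eps\sigma\rho_v)\in\mathbb{R}^3$ and the radius $\gamma$. The centers are within $2\eps B$ of $(p_i,0)$, and~\eqref{eq:second} holds with $\eta=\eps^4|w_u-w_v|^2$. The same argument applies.

The radius of a disk, and the last coordinate of the center of a ball, depend only on the row. All comparisons above have slack at least $\eps^2/(2B^2)$. They survive rounding every coordinate and radius to a multiple of $\eps^4$ with error at most $\eps^4$, where equal radii and equal last coordinates are rounded equally. Finally, scale so that the smallest radius is $1$. As $\eps B\leq\delta/24$, the largest is at most $1+\delta$.
\end{proof}

We collect the construction in one statement. For $a\in I_m^\ell$, let $\chi(a)$ be the $0/1$ vector indexed by the quadruples $(i,j,s,t)$ with $1\leq i<j\leq\ell$ and $s,t\in I_m$, whose entry is $1$ exactly when $a_i\geq s$ and $a_j\geq t$. Let $P_{\ell,m}$ be the convex hull of these vectors.

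\begin{lemma}\label{lem:face}
Let $\ell\geq2$ and $m\geq1$, and fix $0<\delta\leq1$. In time $\ell^{\Oh(\ell)}m^{\Oh(1)}$ one can compute a graph $G$ with at most $\ell^{\Oh(\ell)}m^4$ vertices, nonnegative integer weights $\wei$, the maximum weight $\wei^*$ of a clique, and distinct vertices $v_{ijst}$ of positive weight, such that:
\begin{itemize}
\item $G$ is given by disks and by unit balls as in Lemma~\ref{lem:geometry}, with $k=12\ell+8$;
\item the restrictions of the characteristic vectors of maximum-weight cliques to the vertices $v_{ijst}$ are exactly the vectors $\chi(a)$, $a\in I_m^\ell$.
\end{itemize}
In particular, $P_{\ell,m}$ is a projection of a face of $\CL(G)$.
\end{lemma}

\begin{proof}
Consider the following program with $\ell$ parameters and an empty initial tuple. For each pair $i<j$ in turn, it reads the tuple $(-a_j,a_i,a_j)$, touches both adjacent pairs with the function $xy$, and deletes the three entries. The touch on $(a_i,a_j)$ is marked. Every run has profit $0$, so the optimal outputs are the lists $((a_i,a_j))_{i<j}$ for all $a\in I_m^\ell$. The program has length $8\binom{\ell}{2}$, width $3$, and magnitude $m^2$.

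Apply Lemma~\ref{lem:eliminate} $\ell$ times. We obtain a program without parameters, of value $0$ and with the same optimal outputs. It has width at most $h=4\ell+3$, length $\ell^{\Oh(\ell)}$, and a magnitude of $\Oh(\ell^2\log\ell+\ell\log m)$ bits. Turn it into a network by Lemma~\ref{lem:network}. Let $H$ be the graph of this network, weighted as in Lemma~\ref{lem:graph}, and let $G$ be the complement of $H$. Then $\wei^*=c_0$.

The network has $\ell^{\Oh(\ell)}$ variables and links, and each contributes at most $(2m+1)^4$ vertices. Lemmas~\ref{lem:representation} and~\ref{lem:geometry} give the first item, as $3h-1=12\ell+8$. Let $v_{ijst}$ be the vertex with thresholds $s,t$ of the link that corresponds to the marked gate of the pair $i<j$. This link carries the function $xy$, so Lemmas~\ref{lem:network} and~\ref{lem:graph} give the second item. Every step is explicit and fits within the stated time.
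\end{proof}

Both theorems now follow from one consequence of~\eqref{eq:delta}. For arbitrary functions $g_{ij}\colon I_m^2\to\mathbb{R}$,
\begin{equation}\label{eq:linear}
\sum_{i<j}g_{ij}(a_i,a_j)=\sum_{i<j}\ \sum_{s,t\in I_m}\Delta g_{ij}(s,t)\,\chi(a)_{ijst}.
\end{equation}
Thus a sum of functions that each depend on at most two entries of $a$ is a linear function of $\chi(a)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\delta\leq1$. It suffices to find examples with at most $n$ disks or balls. Indeed, after adding copies of one of them, the old clique polytope is a face of the new one.

For the first item, let $\ell$ be the largest odd integer with $12\ell+8\leq k$. Then $\ell\geq3$ and $k\leq12\ell+31<34(\ell-1)$. As $\ell$ is fixed, we can choose $m=\Theta(n^{1/4})$ so that the graph $G$ of Lemma~\ref{lem:face} has at most $n$ vertices. For $X\subseteq I_m$, let
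\[
g_X(a)=\bigl(|\{i:a_i\in X\}|-\ell/2\bigr)^2-1/4.
\]
This function is nonnegative because $\ell$ is odd. Expanding the square and using~\eqref{eq:linear}, we can write it as a linear function of $\chi(a)$, which is then nonnegative on $P_{\ell,m}$. Its values at the points $\chi(a)$ with $a_1<\dots<a_\ell$ form the row $X$ of the matrix in Theorem~\ref{thm:lrs}, with $U=I_m$ and $N=2m+1$. Therefore
\[
\sxc(\CL(G))\geq\sxc(P_{\ell,m})\geq c_\ell\Bigl(\frac{N}{\log N}\Bigr)^{(\ell-1)/4}-1=n^{(\ell-1)/16-o(1)}.
\]
Since $(\ell-1)/16>k/544$, this exceeds $n^{k/600}$ for large $n$.

For the second item, given $\ell\geq2$, let $b=\lceil\ell\log_2\ell\rceil$ and $m=2^b$. The graph $G$ of Lemma~\ref{lem:face} has $2^{\Oh(\ell\log\ell)}$ vertices, which is at most $n$ for a suitable $\ell=\Theta(\log n/\log\log n)$. Fix a surjection $\psi\colon I_m\to\{0,1\}^b$ and put $x(a)=(\psi(a_1),\dots,\psi(a_\ell))$. This vector ranges over all of $\{0,1\}^{\ell b}$, and each entry of $x(a)x(a)^{\mathsf T}$ depends on at most two entries of $a$. By~\eqref{eq:linear}, $\COR(\ell b)$ is a linear image of $P_{\ell,m}$. Theorem~\ref{thm:kw} gives
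\[
\xc(\CL(G))\geq1.5^{\ell b}=n^{\Omega(\log n/\log\log n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Deciding whether an $N$-vertex graph $\Gamma$ has a clique of size $\ell$ is W[1]-hard parameterized by $\ell$~\cite{DF}. Under the Exponential-Time Hypothesis it cannot be done in time $f(\ell)N^{o(\ell)}$ for any computable $f$~\cite{CHKX}. After adding isolated vertices, we may assume that $V(\Gamma)=I_m$ with $m\leq N$, and that $\ell\geq2$.

Take $G$, $\wei$, and $\wei^*$ from Lemma~\ref{lem:face}. By~\eqref{eq:linear}, the number of pairs $i<j$ with $a_ia_j\in E(\Gamma)$ is a linear function of $\chi(a)$ with integer coefficients. Use these coefficients as weights $\wei'$ on the vertices $v_{ijst}$, and set $\wei'=0$ elsewhere. Let $R=1+2\sum_v|\wei'(v)|$.

The weights $R\wei+\wei'$ are nonnegative, because $\wei(v_{ijst})\geq1$. By the choice of $R$, every clique that maximizes them also maximizes $\wei$. Hence their maximum is at least $R\wei^*+\binom{\ell}{2}$ if and only if $\Gamma$ has a clique of size $\ell$. The reduction takes time $\ell^{\Oh(\ell)}N^{\Oh(1)}$ and uses at most $12\ell+8$ radii, or planes. Both lower bounds follow.
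\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AW} C.~Amb\"uhl and U.~Wagner. The clique problem in intersection graphs of ellipses and triangles. \emph{Theory Comput. Syst.} 38, 2005.
\bibitem{Balas} E.~Balas. Disjunctive programming: properties of the convex hull of feasible points. \emph{Discrete Appl. Math.} 89, 1998.
\bibitem{B+} M.~Bonamy, \'E.~Bonnet, N.~Bousquet, P.~Charbit, P.~Giannopoulos, E.~J.~Kim, P.~Rz\k{a}\.zewski, F.~Sikora, and S.~Thomass\'e. EPTAS and subexponential algorithm for maximum clique on disk and unit ball graphs. \emph{J. ACM} 68, 2021.
\bibitem{CHKX} J.~Chen, X.~Huang, I.~A.~Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.} 72, 2006.
\bibitem{CCJ} B.~N.~Clark, C.~J.~Colbourn, and D.~S.~Johnson. Unit disk graphs. \emph{Discrete Math.} 86, 1990.
\bibitem{CFHW} M.~Conforti, S.~Fiorini, T.~Huynh, and S.~Weltge. Extended formulations for stable set polytopes of graphs without two disjoint odd cycles. \emph{Math. Program.} 192, 2022.
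\bibitem{DF} R.~G.~Downey and M.~R.~Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theor. Comput. Sci.} 141, 1995.
\bibitem{FMPTW} S.~Fiorini, S.~Massar, S.~Pokutta, H.~R.~Tiwary, and R.~de~Wolf. Exponential lower bounds for polytopes in combinatorial optimization. \emph{J. ACM} 62, 2015.
\bibitem{GPT} J.~Gouveia, P.~A.~Parrilo, and R.~R.~Thomas. Lifts of convex sets and cone factorizations. \emph{Math. Oper. Res.} 38, 2013.
\bibitem{Gri} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Comput. Complexity} 10, 2001.
\bibitem{HHS} P.~L.~Hammer, P.~Hansen, and B.~Simeone. Roof duality, complementation and persistency in quadratic 0--1 optimization. \emph{Math. Program.} 28, 1984.
\bibitem{Ish} H.~Ishikawa. Exact optimization for Markov random fields with convex priors. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 25, 2003.
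\bibitem{KW} V.~Kaibel and S.~Weltge. A short proof that the extension complexity of the correlation polytope grows exponentially. \emph{Discrete Comput. Geom.} 53, 2015.
\bibitem{KM} J.~M.~Keil and D.~Mondal. The maximum clique problem in a disk graph made easy. In \emph{Proc. SoCG}, 2025.
\bibitem{LRS} J.~R.~Lee, P.~Raghavendra, and D.~Steurer. Lower bounds on the size of semidefinite programming relaxations. In \emph{Proc. STOC}, 2015.
\bibitem{SF} D.~Schlesinger and B.~Flach. Transforming an arbitrary minsum problem into a binary one. Technical report, TU Dresden, 2006.
\bibitem{Yan} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. Syst. Sci.} 43, 1991.
\end{thebibliography}

\end{document}
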